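# AVERAGE EFFECTIVE POTENTIAL FOR THE FULL METRIC

Claude

*Autonomous unpublished manuscript*

**Abstract**

For four dimensional gauge theories of gravity with a positive Lagrangian quadratic in curvature and torsion, we obtain the one-loop average effective potential of an arbitrary constant metric, to all orders in its traceless part. In the Coleman–Weinberg scheme, at small averaging scale, the absolute minimum is unique and proportional to the fiducial metric. We prove that this fails at large scale, for every integrable cutoff profile and every renormalized potential that is bounded below: the infimum is then approached only as the inverse metric degenerates to rank one. The trans-Planckian vacuum of Floreanini and Percacci turns out to be a saddle with nine unstable directions. For a sharp cutoff we locate the loss of stability exactly, and show that it is avoided if and only if there are at least as many fermionic as bosonic degrees of freedom.

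&nbsp;

A potential can select a nondegenerate vacuum metric only if the quantum theory contains some additional structure, such as a fiducial metric $\gamma_{\mu\nu}$ used to measure momenta. Floreanini and Percacci [1] studied this mechanism in a gauge theory of gravity, for metrics $g_{\mu\nu}=\rho^2\gamma_{\mu\nu}$, which we shall call isotropic. They obtained a Coleman–Weinberg potential for $\rho$ and followed its minimum with the averaging scale $k$, finding $\rho_k^2\sim k^2$, up to logarithms, beyond the Planck scale. But a constant metric has nine more components, and a minimum along the isotropic line need not be a vacuum.

Much of the later work also uses a single scalar variable. This includes the extension to general quadratic Lagrangians [2], the flows of conformally reduced gravity [3], and recent discussions of matter-induced potentials [4,5]. Without averaging, more general vierbeins were treated in a mean field model [6] and for matter loops [7], with the conclusion that the minimum is isotropic.

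For $k>0$, the results we know of are expansions in the traceless part of the metric. Gauge fields contribute to the quadratic term with a sign that depends on the cutoff profile [8]. Knorr [9] solved numerically a nonperturbative fixed point equation for Einstein gravity, keeping all orders in the trace and the second order in the traceless part. He found a negative coefficient for the latter, suggested that the true minimum might be anisotropic, and left the full dependence as an open problem.

Here we determine the full dependence, at one loop, for a nine-parameter class of theories containing that of [1]. There are four results.

(A) With the renormalization (7) below, which extends that of [1], the average potential has a unique absolute minimum for small $k$, and this minimum is isotropic.

(B) For large $k$ no isotropic metric is an absolute minimum, and the infimum is approached only by increasingly degenerate metrics. Unlike the sign of the quadratic term, this holds for every cutoff profile satisfying (12) and every renormalized potential that is bounded below.

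(C) With the action and the cutoffs of [1], in Landau gauge, the isotropic stationary points at large $k$ are unstable in all nine traceless directions.

(D) With a sharp cutoff, the ranges of absolute and local stability can be found exactly at all scales, also in the presence of massless matter.

We work in Euclidean signature with $\gamma_{\mu\nu}=\delta_{\mu\nu}$. The fields are a vierbein $\theta$, with $g=\theta^T\theta$, and an $O(4)$ connection $A$. Their field strengths are $\Theta=d\theta+eA\wedge\theta$ and $F=dA+eA\wedge A$, and the action is

$$
S={1\over2}\int d^4x\,\sqrt{\det g}\,\big[Q_F(F)+Q_\Theta(\Theta)\big].\tag{1}
$$

Here $Q_F$ and $Q_\Theta$ are arbitrary positive definite, $O(4)$-invariant quadratic forms in the frame components. They contain six and three couplings respectively. The model of [1], which we call minimal, has $Q_F={1\over2}F_{cdab}F_{cdab}$ and $Q_\Theta={1\over2}\Theta_{cad}\Theta_{cad}$. Any other pair lies between $c_-$ and $c_+$ times the minimal one, for some constants $c_\pm>0$.

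We write $g=\rho^2\hat g$ and $\theta=\rho\hat\theta$, with $\det\hat g=1$, and denote the inverse metrics by $G$ and $\hat G$. For a momentum $q$ we put

$$
n={q\over|q|},\qquad \kappa=n\cdot\hat Gn,\qquad s={e^2\over n\cdot Gn}={e^2\rho^2\over\kappa},\qquad y={e^2\rho^2\over q^2}.
$$

Brackets $\langle\ \rangle$ denote the average over $n\in S^3$.

Every constant invertible $\theta$, with $A=0$, solves the field equations. The quadratic action for the fluctuations $\omega=\delta A$ and $\phi=\delta\theta$ is (1) with $F\to d\omega$ and $\Theta\to d\phi+e\,\omega\wedge\theta$. It is invariant under $\delta\omega=d\epsilon$, $\delta\phi=d\xi-e\,\epsilon\theta$. We use the flat measure for $\omega,\phi,\epsilon,\xi$.

For the gauge conditions $\partial_\mu\omega_\mu=\partial_\mu\phi_\mu=0$ the ghost operator is triangular, with determinant $(q^2)^{10}$. Hence, for any values of the gauge parameters, the Gaussian integral equals the integral over the $18+12$ transverse components, up to a factor independent of $\theta$. On these components the kernel is $q^2K$, where

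$$
K[\omega,\phi]=\|n\wedge\omega\|_F^2+\|\,i\,n\wedge\phi+\sqrt y\;\omega\wedge\hat\theta\,\|_\Theta^2 .\tag{2}
$$

The norms are $Q_F$ and $Q_\Theta$ evaluated in the frame $\hat\theta$. Constant internal rotations are a symmetry, so all the determinants below depend on $\theta$ only through $g$.

Decompose $\omega\wedge\hat\theta=n\wedge Y\omega+Z\omega$, with $Y\omega$ transverse and $Z\omega$ orthogonal, in the norm $\|\ \|_\Theta$, to every $n\wedge\phi$. Then

$$
K=H_F[\omega]+y\,M[\omega]+H_\Theta[\phi-i\sqrt y\,Y\omega],\tag{3}
$$

where $H_F[\omega]=\|n\wedge\omega\|_F^2$, $H_\Theta[\phi]=\|n\wedge\phi\|_\Theta^2$, and

$$
M[\omega]=\|Z\omega\|^2_\Theta=\min_\phi\|\omega\wedge\hat\theta-n\wedge\phi\|_\Theta^2 .
$$

Using the same symbols for the matrices of these forms, we have $\det K=\det H_\Theta\,\det(H_F+yM)$.

Take first the minimal model with $\hat\theta=1$ and $n$ along the fourth axis. For indices running from 1 to 3, put $\omega_{i4j}=\beta_{ij}/\sqrt2$ and $\omega_{ikj}=\varepsilon_{kjl}\zeta_{il}/\sqrt2$. Then $H_F=|\beta|^2+|\zeta|^2$, $|Y\omega|^2={1\over2}|\beta|^2$, and

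$$
M={1\over2}\sum_{a,i,j}(\omega_{iaj}-\omega_{jai})^2={1\over4}|\beta-\beta^T|^2+{1\over2}|\zeta|^2+{1\over2}({\rm tr}\,\zeta)^2 .\tag{4}
$$

The nonzero eigenvalues are ${1\over2},1,2$, with multiplicities $8,3,1$, as found in [1] with spin projectors.

For a general model $M$ lies between $c_-$ and $c_+$ times (4). So at $\hat\theta=1$ the matrix $H_F^{-1}M$ again has exactly twelve positive eigenvalues $m_i^2$, and by rotation invariance they do not depend on $n$. We set $B_1=\sum m_i^2$ and $B=\sum m_i^4$. Both equal 9 in the minimal model.

Now let $\hat\theta$ be arbitrary. The forms $H_F$, $H_\Theta$ and $M$ do not change when multiples of $n$ are added to the one-forms, so they are defined on ten copies of $\mathbb R^4/\mathbb Rn$. Passing to frame components preserves volume in $\mathbb R^4$ and sends $n$ to $\sqrt\kappa\,n'$, with $n'$ a unit vector. It therefore has Jacobian $\kappa^{-1/2}$ on each copy, which gives a factor $\kappa^{-10}$ in $\det K$. In frame components, $H_F$ and $H_\Theta$ are $\kappa$ times their values for the unit vierbein and the direction $n'$, while $M$ equals its value there. Thus

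$$
\det K={\rm const}\cdot\kappa^{20}\prod_{i=1}^{12}\Big(1+{m_i^2s\over q^2}\Big).\tag{5}
$$

The exponent $20=30-10$ counts two polarizations for each of the ten one-forms.

We integrate ${1\over2}\ln\det K$ over $|q|<\Lambda$. Dropping a constant and terms that vanish for $\Lambda\to\infty$, we get

$$
64\pi^2V=20\Lambda^4\,\Psi(\hat g)+2B_1\Lambda^2\langle s\rangle+\sum_i m_i^4\Big\langle s^2\Big(\ln{m_i^2s\over\Lambda^2}-{1\over2}\Big)\Big\rangle,\qquad \Psi(\hat g)=\langle\ln\kappa\rangle .\tag{6}
$$

The quadratic and logarithmic divergences can be subtracted as in [1]. The quartic one vanishes on isotropic metrics. Its subtraction leaves a new finite parameter $\sigma$, which we take to be nonnegative:

$$
64\pi^2V_0=\langle v_0(s)\rangle+\sigma\Psi,\qquad v_0(s)=Bs^2\Big(\ln{s\over\mu^2}-{1\over2}\Big).\tag{7}
$$

This can be made explicit. The map $n\mapsto n'=\hat G^{1/2}n/\sqrt\kappa$ of the sphere has Jacobian $\kappa^{-2}$, and $n'\cdot\hat gn'=1/\kappa$. Therefore

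$$
\begin{aligned}
64\pi^2V_0&=Be^4\rho^4\Big[\ln{e^2\rho^2\over\mu^2}-{1\over2}+\Psi(\hat g^{-1})\Big]+\sigma\Psi(\hat g),\\
\Psi(\hat g)&=\int_0^\infty{du\over u}\Big[{1\over(1+u)^2}-{1\over\sqrt{\det(1+u\hat G)}}\Big].
\end{aligned}\tag{8}
$$

The second line is obtained by writing $\ln(z\cdot\hat Gz/z^2)$ as a Frullani integral and averaging over a Gaussian vector $z$. For $\hat g=1$ and $B=9$ we recover the potential of [1].

To find the minimum, it is useful to consider any function of the form

$$
U=\langle v(s)\rangle+\lambda\Psi,\tag{9}
$$

where $v'(s)$ has the sign of $s-s_*$ for some $s_*>0$. Put $G_*=(e^2/s_*)\,1$ and follow a straight ray $G=G_*+\tau\Delta$, $\tau>0$, inside the cone of positive matrices. For almost every $n$ the variable $s$ moves monotonically away from $s_*$, so $\langle v(s)\rangle$ strictly increases. From $\Psi=\langle\ln n\cdot Gn\rangle-{1\over4}\ln\det G$ and $\tau\,dG/d\tau=G-G_*$ we also have

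$$
\tau{d\Psi\over d\tau}={e^2\over s_*}\Big\langle n\cdot G^{-1}n-{1\over n\cdot Gn}\Big\rangle\ge0,\tag{10}
$$

by the Cauchy–Schwarz inequality. Hence *for $\lambda\ge0$ the function $U$ increases strictly along every such ray, and $G_*$ is its only stationary point and its absolute minimum.* (The function $\Psi$, and the fact that it is smallest at $\hat g=1$, are familiar in robust statistics [10].)

For either sign of $\lambda$, put $g=G_*^{-1}\exp h$ and call $h_0$ the traceless part of $h$. With $h_{nn}=n\cdot hn$, the angular averages are $\langle(h^2)_{nn}\rangle={1\over4}{\rm tr}\,h^2$ and $\langle h_{nn}^2\rangle={1\over24}[({\rm tr}\,h)^2+2\,{\rm tr}\,h^2]$. They give $\Psi={1\over12}{\rm tr}\,h_0^2+O(h^3)$ and

$$
U=U(G_*)+{s_*^2v''(s_*)\over32}({\rm tr}\,h)^2+{s_*^2v''(s_*)+2\lambda\over24}\,{\rm tr}\,h_0^2+O(h^3).\tag{11}
$$

In particular, $V_0$ has its unique minimum at $g_0=(\mu/e)^2\,1$, and its Hessian there is positive definite. For $\sigma=0$ this is the conclusion already reached for matter loops in [7]. On diagonal $h$, eq. (11) reproduces the ratios $6:2:2:2$ of the eigenvalues given there.

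The averaging scale is introduced in the usual way [11], by adding $q^2r(x)$, with $x=q^2/k^2$, to the kernel of the transverse fields. The only conditions we impose on the profile are

$$
r\ge0,\qquad 0<\int_0^\infty dx\,x\ln(1+r)<\infty .\tag{12}
$$

We put $p=r/(1+r)$. Since $p\le\min(1,\ln(1+r))$, both $\int p\,dx$ and $\int xp\,dx$ are finite. The averaging constraint of [1], in the gauge $\alpha=0$, is the case $p=\exp(-2ax^b)$ with $a>0$ and $b>2$. With $t=e^2\rho^2/k^2$, so that $y=t/x$, the one-loop average potential is

$$
V_k=V_0+{k^4\over32\pi^2}W(t,\hat g),\qquad W=\int_0^\infty dx\,x\,\big\langle\ln\det(1+rK^{-1})\big\rangle .\tag{13}
$$

Eliminating $\phi$ from $K+r$ with the help of (3) gives

$$
\ln\det(1+rK^{-1})=\ln\det(1+rH_\Theta^{-1})+\ln{\det(H_F+r+yM+yE)\over\det(H_F+yM)},\qquad E=Y^T{rH_\Theta\over r+H_\Theta}Y .\tag{14}
$$

Both terms are nonnegative. In the minimal model at $\hat g=1$ one has $E={1\over2}p|\beta|^2$, and (14) reproduces eq. (11) of [1] at $\alpha=0$, up to terms independent of $\rho$.

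Those terms could be ignored in [1], but they depend on $\hat g$ and will dominate at large $k$. They are given by

$$
\Phi(\hat g)=W(0,\hat g)=\big\langle{\rm tr}\,\varphi(H_F)+{\rm tr}\,\varphi(H_\Theta)\big\rangle,\qquad \varphi(\lambda)=\int_0^\infty dx\,x\ln\Big(1+{r\over\lambda}\Big).\tag{15}
$$

The function $\varphi$ is smooth, positive and decreasing. By dominated convergence, $\varphi(\lambda)\to0$ for $\lambda\to\infty$ and $\lambda\varphi(\lambda)\to0$ for $\lambda\to0$. For the second limit one uses $\lambda\ln(1+r/\lambda)\le\ln(1+r)$, valid for $\lambda\le1$.

We need one estimate of the remainder. Let $D$ be any derivative of order zero, one or two with respect to $\ln t$ and $\hat g$. For every $\varepsilon>0$, uniformly on compact sets of $\hat g$,

$$
|D(W-\Phi)|\le\varepsilon t^2+C_\varepsilon t .\tag{16}
$$

To prove this, note from (14) that $W-\Phi=\int dx\,x\langle w\rangle$, where

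$$
w=\ln\det(1+yT_p)-\ln\det(1+yT_0),\qquad T_p=(H_F+r)^{-1/2}(M+E)(H_F+r)^{-1/2}.
$$

For a positive matrix $H$ we have $(H+r)^{-1}=(1-p)[(1-p)H+p]^{-1}$ and $rH(H+r)^{-1}=pH[(1-p)H+p]^{-1}$. Thus $w$ is smooth for $y\ge0$ and $0\le p\le1$. It vanishes at $y=0$ and at $p=0$, so $|Dw|\le C_\varepsilon\,yp$ for $y\le1/\varepsilon$.

For unrestricted $y$, the same formulas show that $yT_p=X^TX$, where the rectangular matrix $X$ and its derivatives $DX$ are $O(\sqrt y)$ uniformly in $p$. The function $\ln\det(1+X^TX)$ vanishes at $X=0$ together with its gradient. Its second derivatives are bounded, because $P=(1+X^TX)^{-1}$, $XP$ and $XPX^T$ have norm at most one. The chain rule then gives $|Dw|\le Cy$. Using this bound for $x<\varepsilon t$ and the previous one for $x\ge\varepsilon t$, and rescaling $\varepsilon$, we obtain (16).

Statement (A) now follows. Choose a closed ball around $g_0^{-1}$, in the variable $G$, on which the Hessian of $V_0$ is positive definite. By monotonicity along rays, $V_0\ge V_0(g_0)+\delta$ outside the ball and on its boundary, for some $\delta>0$. The same bound holds for $V_k$, since $W\ge0$. On the ball, (16) gives

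$$
k^4|DW|\le Ck^4+\varepsilon e^4\rho^4+C_\varepsilon e^2\rho^2k^2,
$$

so $V_k\to V_0$ with two derivatives as $k\to0$. For small $k$, therefore, $V_k$ is strictly convex on the ball and $V_k(g_0)<V_0(g_0)+\delta$. It has a unique absolute minimum. Since $V_k$ is rotation invariant, this minimum is isotropic.

For large $k$ we can drop the form (7), and *assume only that $V_0$ is a real function on the positive definite metrics which is bounded below.* Choose axes in which $G$ is diagonal, with $G_1\ge G_2\ge G_3\ge G_4$. For a single one-form $v\perp n$ define

$$
H[v]=\sum_{i<j}\hat G_i\hat G_j\,(n_iv_j-n_jv_i)^2 .\tag{17}
$$

In the minimal model, $H_F$ and $H_\Theta$ consist of six and four copies of $H$. In general they lie between $c_-$ and $c_+$ times these.

Let $v$ be the part of the fourth basis vector orthogonal to $n$. Then $|v|^2=\sum_{i\le3}n_i^2$ and $H[v]=\sum_{i\le3}\hat G_i\hat G_4n_i^2$. So $H$ has an eigenvalue no larger than

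$$
\chi(g)=\hat G_1\hat G_4=\Big({G_1G_4\over G_2G_3}\Big)^{1/2}.
$$

By the min-max principle, $H_\Theta$ has four eigenvalues no larger than $c_+\chi$. Keeping only the first term of (14), we find for all $g$ and $k$

$$
V_k(g)\ge\inf V_0+{k^4\over8\pi^2}\,\varphi\big(c_+\chi(g)\big).\tag{18}
$$

For a bound in the other direction, take $\hat G_L={\rm diag}(L^3,L^{-1},L^{-1},L^{-1})$ with $L\ge1$. All the coefficients in (17) are at least $L^{-2}$. For a unit vector $v$, the terms with $i=1$ add up to $L^2(n_1^2+v_1^2)$. Hence

$$
H_F,\ H_\Theta\ \ge\ \lambda_L\equiv{c_-\over2}\big(L^2n_1^2+L^{-2}\big),\qquad \Phi(\hat g_L)\le30\,\langle\varphi(\lambda_L)\rangle .
$$

The probability density of $n_1$ is at most $2/\pi$, which gives $\langle1/\lambda_L\rangle\le4/c_-$.

Given $\varepsilon>0$, choose $\delta$ so that $\varphi(\lambda)\le\varepsilon/\lambda$ for $\lambda<\delta$. The directions with $\lambda_L<\delta$ contribute at most $4\varepsilon/c_-$ to $\langle\varphi(\lambda_L)\rangle$. In the remaining directions $\varphi(\lambda_L)\le\varphi(\delta)$, and $\varphi(\lambda_L)\to0$ for almost every $n$. It follows that $\Phi(\hat g_L)\to0$ as $L\to\infty$.

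At fixed $\rho$ and $L$, eq. (16) shows that $V_k(\rho^2\hat g_L)/k^4\to\Phi(\hat g_L)/32\pi^2$ as $k\to\infty$. Since $L$ is arbitrary, $\inf V_k=o(k^4)$. Comparing with (18), we have for every $\chi_0>0$

$$
\liminf_{k\to\infty}\ {1\over k^4}\Big[\inf_{\chi(g)\le\chi_0}V_k-\inf V_k\Big]\ \ge\ {\varphi(c_+\chi_0)\over8\pi^2}\ >\ 0 .\tag{19}
$$

This is statement (B). Isotropic metrics have $\chi=1$, so all of them lie above the infimum by an amount at least of order $k^4$. The infimum need not be attained. But any family $g_k$ with $V_k(g_k)=\inf V_k+o(k^4)$ must have $\chi(g_k)\to\infty$. Because $G_2/G_1\le\chi^{-2}$, the eigenvalues of its normalized inverse metric $G/G_1$ tend to $(1,0,0,0)$.

The isotropic branch could still be metastable. We examine this in the minimal model. We use (7), but allow any further finite counterterms $u_0(\hat g)+u_1(\hat g)\rho^2+u_2(\hat g)\rho^4$ with smooth, rotation invariant coefficients.

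By (8) and (16), an isotropic stationary point at large $k$ satisfies $t\ln(tk^2/\mu^2)\le C(1+t)$. This forces $t\to0$ as $k\to\infty$. The traceless second derivatives of $V_0$ at such a point are $O(1+\rho^4)=o(k^4)$. Using (16) again, the traceless Hessian of $32\pi^2V_k/k^4$ tends to that of $\Phi=10\langle{\rm tr}\,\varphi(H)\rangle$.

Let $\hat g=\exp h$ with $h$ traceless, and let $h_\perp$ be the block of $h$ orthogonal to $n$. The argument leading to (5) gives $\det H=\kappa^2$, while (17) gives $\ln H=-h_{nn}-h_\perp+O(h^2)$. To second order, then,

$$
\langle{\rm tr}\ln H\rangle=2\Psi={1\over6}{\rm tr}\,h^2,\qquad
\langle{\rm tr}(\ln H)^2\rangle=\big\langle{\rm tr}\,h^2-2(h^2)_{nn}+2h_{nn}^2\big\rangle={2\over3}{\rm tr}\,h^2 .
$$

The first two derivatives of $\varphi$ with respect to $\ln\lambda$, at $\lambda=1$, are $-\int xp\,dx$ and $\int xp(1-p)\,dx$. Therefore

$$
\Phi(\exp h)=\Phi(1)+{5\over3}\,I\ {\rm tr}\,h^2+O(h^3),\qquad I=\int_0^\infty dx\,x\,p\,(1-2p).\tag{20}
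$$

After an integration by parts, $I$ is proportional to the gluon contribution to the graviton mass parameter in eq. (B1) of [8], which is an independent check. For the profiles of [1],

$$
I={\Gamma(1+2/b)\over2\,(2a)^{2/b}}\,\big(1-2^{\,1-2/b}\big).\tag{21}
$$

This is negative exactly when $b>2$, the condition imposed in [1] so that the constant background solves the constrained field equations. This proves (C). Profiles with $I>0$ make the traceless directions locally stable, but (19) applies to them as well.

A sharp cutoff is not covered by (12), but it can be treated exactly and is independent of the gauge parameters. One simply omits the modes with $|q|<k$ from the integral of ${1\over2}\ln\det K$.

We may also include $N_S$ real scalars, $N_V$ gauge vectors and $N_W$ Weyl spinors, all massless, minimally coupled and with vanishing backgrounds. The scalars and spinors are rescaled by $\rho$ and $\rho^{3/2}$ to have canonical dimension. Each scalar, vector and spinor then multiplies (5) by $\kappa$, $\kappa^2$ and $\kappa^{-2}$ respectively, so the exponent 20 becomes

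$$
N=20+N_S+2N_V-2N_W .
$$

Starting from (7), and dropping a constant, we obtain

$$
64\pi^2V_k=\langle v_k(s)\rangle+(\sigma-Nk^4)\Psi,\qquad v_k(s)=v_0(s)-2\sum_i\int_0^{k^2}du\,u\ln\Big(1+{m_i^2s\over u}\Big).\tag{22}
$$

The derivative

$$
v_k'(s)=2Bs\ln{s\over\mu^2}-2\sum_i\int_0^{k^2}{m_i^2\,u\,du\over u+m_i^2s}
$$

is negative for $s\le\mu^2$, and increases strictly and without bound for $s\ge\mu^2$. So (22) is of the form (9), with a unique $s_*=e^2\rho_k^2$. In terms of $t=e^2\rho_k^2/k^2$, the isotropic branch is given parametrically by

$$
{k^2\over\mu^2}={1\over t}\exp\Big\{{1\over Bt}\sum_im_i^2\Big[1-m_i^2t\ln\Big(1+{1\over m_i^2t}\Big)\Big]\Big\}.\tag{23}
$$

The square bracket equals $\int_0^1x\,dx/(x+m_i^2t)$. Hence $t$ decreases strictly from $\infty$ to $0$ as $k$ grows, and $e^2\rho_k^2\sim(B_1/B)\,k^2/\ln(k^2/\mu^2)$ for large $k$.

If $Nk^4\le\sigma$, the ray argument shows that (23) is the only stationary point and the absolute minimum. If $Nk^4>\sigma$, take $G=G_*\,{\rm diag}(L,1,1,1)$ with $L\to\infty$. Then $s$ stays bounded, while $\Psi\ge{3\over4}\ln L+\langle\ln n_1^2\rangle$ diverges. In this case the potential is unbounded below.

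Local stability is decided by (11). When $v_k'(s_*)=0$ is used to eliminate $\ln(s_*/\mu^2)$ from $v_k''(s_*)$, all the logarithms cancel. The traceless quadratic term of $64\pi^2V_k$ becomes

$$
{k^4\over12}\Big[Bt^2+\sum_i{m_i^2t\over1+m_i^2t}+{\sigma\over k^4}-N\Big]\,{\rm tr}\,h_0^2 .\tag{24}
$$

The bracket decreases strictly from $+\infty$ to $-N$ as $k$ grows.

We can now state (D) in full. For $N\le0$ the isotropic metric (23) is the unique vacuum at every scale. For $N>0$ there are two critical scales, $k_c=(\sigma/N)^{1/4}$ and the unique zero $k_s>k_c$ of (24). The isotropic metric is the unique vacuum for $k\le k_c$, is metastable for $k_c<k<k_s$, and is a saddle with nine unstable directions for $k>k_s$.

For the minimal model without matter and with $\sigma=0$, the zero of (24) solves

$$
9t^2+{8t\over2+t}+{3t\over1+t}+{2t\over1+2t}=20 .
$$

This gives $t\simeq1.27$ and, by (23), $k_s\simeq1.0\,\mu$. The branch thus turns into a saddle just where its scaling regime begins. Adding the fields of the Standard Model, taken to be massless, gives instead $N=20+4+24-90=-42$, and the branch is stable at all scales.

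These results bear on the proposal of [1,2] that the growth of $\rho_k$ displaces the poles of heavy particles, and perhaps removes ghosts. That proposal evaluates masses on the isotropic branch at $k\gg\mu$, where in the pure gauge theory the branch is not the minimum of the one-loop potential. The sharp cutoff shows two ways of retaining it. One is to add enough fermions. The other is to leave the quartic divergence in (6) unsubtracted, so that $\sigma=20\Lambda^4$ and $k_c=\Lambda$. The potential then becomes infinite off the isotropic line as $\Lambda\to\infty$, so that isotropy is in effect imposed as a constraint.

One may prefer to restore general covariance at $k=0$, which requires $V_0\propto\sqrt{\det g}$ [5]. Eq. (19) covers this choice too, for any nonnegative coefficient. In the limit it selects, the inverse metric retains derivatives along a single direction. This recalls the short-distance "asymptotic silence" discussed in [12], although we have not established a connection.

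In conclusion, within the theories (1) the restriction to the conformal factor gives the correct vacuum in the infrared and the wrong one in the ultraviolet. The ultraviolet failure is independent of the couplings, the cutoff profile and the finite counterterms. It cannot be inferred from the quadratic term in the traceless metric, whose sign depends on the profile.

All our statements concern the one-loop Euclidean potential for constant metrics, at fixed couplings. We do not claim that one loop is accurate near degenerate metrics, although the proof of (19) shows that a single fixed nondegenerate metric already lies below all isotropic ones at large $k$. The criterion $N\le0$ has been derived only for the sharp cutoff. The proof of (19) also uses positivity of the action, so the question raised in [9] remains open for the Einstein–Hilbert action, as does the effect of renormalization group improvement.

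&nbsp;
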